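\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\J}{\mathscr J}
\newcommand{\CC}{\mathscr C}
\newcommand{\LL}{\mathrm L}
\newcommand{\cyl}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lh}{lh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Calibration and complexity of uniform tightness]
{On calibration and complexity of the $\sigma$-ideals of uniformly tight
sets of measures on the rationals}
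\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the refinement, due to Pol and Zakrzewski, of Preiss's theorem
on compact non-uniformly tight sets of probability measures on the rationals.
Answering their questions, we show that the uniformly tight compact subsets of
their compactum form a calibrated, complete coanalytic $\sigma$-ideal, and
that the supports of the measures can be made discrete.

For arbitrary compact sets of measures on the rationals, this $\sigma$-ideal
can be $\mathbf\Sigma^1_2$-complete. It is always calibrated if and only if
there is a dominating real over every model $\LL[a]$, so this last statement
is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Prokhorov's theorem, compact sets of probability measures on a Polish space
are uniformly tight. Davies \cite{D} found a $\sigma$-compact metrizable space
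where this fails, and Preiss \cite{P} proved that it fails for the rationals
$\QQ$.

Pol and Zakrzewski \cite{PZ}, using a construction of Mazurkiewicz \cite{M},
showed that the failure can survive the removal of countably many uniformly
tight sets. We shall determine how general this phenomenon is.

Let $E$ be a Borel set in a compactum (a compact metrizable space), and let
$P(E)$ be the space of Borel probability measures on $E$ with the weak
topology. A set $A\sub P(E)$ is {\sl uniformly tight} if for each $\eps>0$
some compact $C\sub E$ satisfies $\mu(E\setminus C)<\eps$ for all $\mu\in A$.
Countable unions of such sets are {\sl $\sigma$-uniformly tight}. We write
$\supp(\mu)$ for the support of $\mu$ in $E$.

For a compact $K\sub P(E)$, let $I_{ut}(K)$ consist of the uniformly tight
elements of the hyperspace $\KK(K)$ of compact subsets of $K$. This is a
$\sigma$-ideal of compact sets, cf. \cite[Proposition 5.3]{PZ}. It is {\sl
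calibrated}, in the sense of \cite{KLW}, if each compact non-uniformly tight
set $L\sub K$ has the following property:
\begin{enumerate}
\item[$(*)$] for every $\sigma$-uniformly tight set $A$, some compact subset
of $L\setminus A$ is not uniformly tight.
\end{enumerate}

Theorem 1.3 in \cite{PZ} provides a compactum in $P(\QQ)$ whose elements have
locally compact, pairwise almost disjoint supports, and in which each nonempty
open set contains {\sl some} compact set $L$ with property $(*)$. In Section 6
of that paper the authors ask whether the resulting $\sigma$-ideal is
calibrated, what its exact descriptive complexity is (they announce that it is
not analytic), and how small the Cantor--Bendixson index of the supports can
be. We shall answer these three questions as follows.

\begin{theorem}\label{main}
There is a copy $K$ of the Cantor set in $P(\QQ)$ such that
\begin{enumerate}
\item[(i)] the measures in $K$ have discrete supports, and the supports of any
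two of them have finite intersection,
\item[(ii)] no nonempty open set in $K$ is $\sigma$-uniformly tight,
\item[(iii)] every compact non-uniformly tight set $L\sub K$ has property
$(*)$; moreover, if $L$ is a union of countably many Borel sets, then one of
them contains a compact non-uniformly tight set,
\item[(iv)] $I_{ut}(K)$ is a complete coanalytic set in $\KK(K)$.
\end{enumerate}
The compactum constructed in \cite{PZ} also satisfies {\rm (ii)--(iv)}.
\end{theorem}

Assertion (iii) will be derived from a general result, which depends only on
the supports. Note that a closed set in $\QQ$ is completely metrizable exactly
when it is scattered.

\begin{theorem}\label{covers}
Let $E$ be a Borel set in a compactum, and let $L\sub P(E)$ be compact and not
uniformly tight. Suppose that $L=A\cup B_0\cup B_1\cup\ldots$, where $A$ is
$\sigma$-uniformly tight and the $B_n$ are Borel sets of measures with
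completely metrizable supports. Then some $B_n$ contains a compact
non-uniformly tight set.

In particular, $I_{ut}(K)$ is calibrated for every compact set $K\sub P(E)$ of
measures with completely metrizable supports.
\end{theorem}

If the supports are unrestricted, ZFC does not decide the calibration problem.
For $x,y\in\baire$, we write $x\le y$ if $x(n)\le y(n)$ for all $n$, and
$x\le^* y$ if this holds for all but finitely many $n$. By $\LL[a]$ we denote
the universe of sets constructible from $a$.

\begin{theorem}\label{independence}
The following are equivalent:
\begin{enumerate}
\item[(a)] $I_{ut}(K)$ is calibrated for every compact $K\sub P(\QQ)$,
\item[(b)] for every $a\in\cantor$, the set $\baire\cap\LL[a]$ is bounded with
respect to $\le^*$.
\end{enumerate}
Moreover, {\rm (b)} implies {\rm (a)} with $\QQ$ replaced by any Borel set in
a compactum.
\end{theorem}

Condition (b) fails if $\mathrm V=\LL$. It holds under Martin's Axiom with the
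negation of CH, since $\LL[a]$ contains at most $\aleph_1$ reals. Debs and
Saint Raymond \cite{DSR2} proved that (b) is also equivalent to the statement
that compact-covering maps from Borel spaces onto Polish spaces are
inductively perfect. Their work on such maps, including the use of games in
\cite{DSR1}, served as a model for Theorems \ref{covers} and
\ref{independence}.

The complexity, in turn, can reach the obvious upper bound, and this requires
no additional axioms.

\begin{theorem}\label{sigma12}
There is a compact set $K\sub P(\QQ)$ such that $I_{ut}(K)$ is
$\mathbf\Sigma^1_2$-complete.
\end{theorem}

We shall prove Theorem \ref{covers} in Section \ref{sec:game} and Theorem
\ref{main} in Section \ref{sec:maz}. Section \ref{sec:coding} contains a
construction which gives Theorem \ref{sigma12} and is used again in Section
\ref{sec:cal} to prove Theorem \ref{independence}. In Section \ref{sec:borel}
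we deduce the full ``1-1 or constant'' property of Sabok and Zapletal
\cite{SZ}, and Section \ref{sec:comments} collects some comments.

\section{Uniformly null sets and a covering game}\label{sec:game}

Our terminology follows \cite{K}. The length of a sequence $s$ is $\lh(s)$,
and $s\preceq s'$ means that $s'$ extends $s$. For $u\in 2^{<\NN}$, we let
$\cyl{u}=\{t\in\cantor: u\preceq t\}$. If $S$ is a subset of a product
$T\times X$, then $S_t$ is its section at $t\in T$, $\pi(S)$ is its projection
to $T$, and $S|Z=S\cap(Z\times X)$.

Throughout this section $E$ is a Borel set in a compactum $X$, and we identify
$P(E)$ with the subspace $\{\mu:\mu(E)=1\}$ of $P(X)$. The support of $\mu$ in
$X$ is denoted by $\supp_X(\mu)$, so that $\supp(\mu)=E\cap\supp_X(\mu)$.
Since $\mu\mapsto\mu(C)$ is upper semicontinuous for compact $C$, the closure
of a uniformly tight set is uniformly tight.

\subsection{Uniformly null sets}\label{null}

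Let us fix a base $V_0=\emptyset,V_1,V_2,\ldots$ of $X$ and a continuous map
$t\mapsto\mu_t$ from $\cantor$ to $P(E)$. For $Z\sub\cantor$ we put
$\mu[Z]=\{\mu_t:t\in Z\}$, and for open $U\sub\cantor\times X$ we put
\[
\|U\|=\sup\{\mu_t(U_t):t\in\cantor\}.
\]
A set in $\cantor\times X$ is {\sl uniformly null} if it is contained in open
sets $U$ with $\|U\|$ arbitrarily small. Let
\begin{gather}
\J=\{Z\sub\cantor: Z\times(X\setminus E)\text{ is uniformly null}\},
\label{J}\\
N=\{(t,x): x\in\supp_X(\mu_t)\setminus E\}.\label{N}
\end{gather}

Membership in $\J$ is a form of tightness in which the compact set may vary
upper semicontinuously with the measure; such a form of Prokhorov's theorem
was considered by Gutev and Valov \cite{GV}. The next lemma corresponds to the
extension step in the proof of \cite[Lemma 4.1]{PZ}.

\begin{lemma}\label{truncation}
For each open $U\sub\cantor\times X$ and $\eps>0$, there is an open set $U'$
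such that $\|U'\|\le\eps$, and $U'_t=U_t$ whenever $\mu_t(U_t)<\eps$.
\end{lemma}

\begin{proof}
Write $U$ as an increasing union of open sets $O_n$ with
$\overline{O_n}\sub U$. The map $t\mapsto\delta_t\otimes\mu_t$ being
continuous, the sets $G_n=\{t:\mu_t((\overline{O_n})_t)<\eps\}$ are open. Let
$U'=\bigcup_n O_n|G_n$. Each section $U'_t$ is the union of a chain of sets
$(O_n)_t$ of $\mu_t$-measure less than $\eps$. If $\mu_t(U_t)<\eps$, then $t$
belongs to all $G_n$, and hence $U'_t=U_t$.
\end{proof}

\begin{lemma}\label{ideal}\hfill\null
\begin{enumerate}
\item[(A)] $\J$ is closed under subsets and countable unions.
\item[(B)] If $\mu[Z]$ is $\sigma$-uniformly tight, then $Z\in\J$.
\item[(C)] If $Z\in\J$ is compact, then $\mu[Z]$ is uniformly tight.
\item[(D)] The set $N$ is Borel, and $Z\in\J$ if and only if $N|Z$ is
uniformly null.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Since $\|\bigcup_nU_n\|\le\sum_n\|U_n\|$, countable unions of uniformly
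null sets are uniformly null.

(B) By (A), we may assume that $\mu[Z]$ is uniformly tight. Given $\eps$, take
a compact $C\sub E$ with $\mu_t(X\setminus C)<\eps$ for $t\in Z$, and apply
Lemma \ref{truncation} to $U=\cantor\times(X\setminus C)$.

(C) Let $U\supseteq Z\times(X\setminus E)$ be open, with $\|U\|<\eps$. The
projection $C$ of $(Z\times X)\setminus U$ to $X$ is a compact subset of $E$,
and $X\setminus C\sub U_t$ for $t\in Z$.

(D) The set
\[
\{(t,x):x\notin\supp_X(\mu_t)\}
=\bigcup_i\{t:\mu_t(\overline{V_i})=0\}\times V_i
\]
is Borel. It is also uniformly null, being contained in the open set
$\bigcup_i\{t:\mu_t(\overline{V_i})<2^{-i-1}\eps\}\times V_i$ for each
$\eps>0$. Both assertions follow.
\end{proof}

Every nonempty compact set in $P(E)$ is a continuous image of $\cantor$.
Therefore (B) and (C) yield, for Borel $E$, the following fact from
\cite[Proposition 5.3]{PZ}:
\begin{equation}\label{sigma}
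\text{compact $\sigma$-uniformly tight sets are uniformly tight.}
\end{equation}

\subsection{The game}

Given $S\sub\cantor\times X$ and $\eps>0$, the game $\Gamma(S,\eps)$ is played
as follows. In round $n=0,1,\ldots$, player I chooses $t(n)\in\{0,1\}$, and
then player II chooses a natural number $y(n)\le n$ such that
\begin{equation}\label{rule}
\mu_{t'}(V_{y(0)}\cup\ldots\cup V_{y(n)})\le\eps
\quad\text{for all }t'\in\cyl{t|(n+1)}.
\end{equation}
Player II wins the run $(t,y)$ if $S_t\sub V(y)$, where
$V(y)=\bigcup_nV_{y(n)}$.

The move $y(n)=0$ is always legal, and the rules do not depend on $S$. Each
player has finitely many options at each move, so the runs form a compactum.

\begin{lemma}\label{game}\hfill\null
\begin{enumerate}
\item[(A)] Player {\rm II} has a winning strategy in $\Gamma(S,\eps)$ if and
only if $S$ is contained in an open set $U$ with $\|U\|\le\eps$.
\item[(B)] If player {\rm I} has a winning strategy in $\Gamma(S,\eps)$, then
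there is a compact set $Z\sub\pi(S)$ such that $S|Z$ is not uniformly null.
\item[(C)] If $S$ is Borel and has $\sigma$-compact sections $S_t$, then
$\Gamma(S,\eps)$ is determined.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $y_t$ be the response to $t$ given by a winning strategy of II. The
map $t\mapsto y_t$ is continuous, so $U=\{(t,x):x\in V(y_t)\}$ is an open set
containing $S$. By \eqref{rule}, $\|U\|\le\eps$.

Conversely, given $U$, let II play in round $n$ the least $i\le n$, not played
before, such that $\cyl{t|(n+1)}\times V_i\sub U$, and let II play $0$ if
there is no such $i$. These moves are legal. An index which becomes available
remains so until it is played, and hence it is eventually played. Thus
$V(y)=U_t\supseteq S_t$.

(B) The runs consistent with a winning strategy $\tau$ of I form a compact
set. Let $Z$ be the set of their first coordinates. For $t\in Z$ we have
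$S_t\neq\emptyset$, so $Z\sub\pi(S)$. If $S|Z$ were uniformly null, (A) would
give a winning strategy of II in $\Gamma(S|Z,\eps)$. Playing it against
$\tau$, we would get a run $(t,y)$ with $t\in Z$ and $S_t\sub V(y)$, which is
impossible, as $\tau$ is winning.

(C) The set of runs won by I is the projection along $X$ of the Borel set
$\{(t,y,x):x\in S_t\setminus V(y)\}$, whose sections are $\sigma$-compact. It
is Borel by the Arsenin--Kunugui theorem \cite[18.18]{K}, and Martin's theorem
\cite[20.5]{K} applies.
\end{proof}

\subsection{A proof of Theorem \ref{covers}}\label{proof_covers}

Let $t\mapsto\mu_t$ map $\cantor$ continuously onto $L$, and let
$Z_n=\{t:\mu_t\in B_n\}$. By Lemma \ref{ideal}, $\cantor\notin\J$, while
$\{t:\mu_t\in A\}\in\J$. Hence, for some $n$, the Borel set $S=N|Z_n$ is not
uniformly null.

For $t\in Z_n$, the completely metrizable space $\supp(\mu_t)$ is a
$G_\delta$-set in the compactum $\supp_X(\mu_t)$, so $S_t$ is
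$\sigma$-compact. By Lemma \ref{game}(A) and (C), player I has a winning
strategy in $\Gamma(S,\eps)$ for some $\eps>0$. Lemma \ref{game}(B) gives a
compact set $Z\sub Z_n$ such that $N|Z$ is not uniformly null. By Lemma
\ref{ideal}(B) and (D), the compact set $\mu[Z]\sub B_n$ is not uniformly
tight.

To get the last assertion, enlarge the set $A$ in $(*)$ to a countable union
$A'$ of closed uniformly tight sets, and consider the decomposition
$L=(L\cap A')\cup(L\setminus A')$. \qed

\section{Compacta associated with the Mazurkiewicz set}\label{sec:maz}

\subsection{Measures with discrete supports}\label{admissible}

We start from the version of the Mazurkiewicz set introduced in
\cite[Section 2.2]{PZ}. The collection
\[
\CC=\{C\in\KK(\cantor\times\cantor):\pi(C)=\cantor\}
\]
is a Cantor set. Fix any homeomorphism $h:\cantor\to\CC$ and let
\begin{equation}\label{selector}
\sigma(t)=\min h(t)_t,\qquad M=\{(t,\sigma(t)):t\in\cantor\},
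\end{equation}
where $\cantor$ is ordered lexicographically. The clopen sets
\[
\{x: h(t)\cap(\cyl{t|k}\times\cyl{x|k})\neq\emptyset\},\qquad k\in\NN,
\]
depend on $t$ in a locally constant way and decrease to $h(t)_t$. Denoting
their minima by $\sigma_k(t)$, we get continuous functions $\sigma_k$ which
converge pointwise to $\sigma$.

Let $X$ be a compactum containing $\QQ$. We call a continuous map
$p:\cantor\times\cantor\to X$ {\sl admissible} if $p^{-1}(X\setminus\QQ)=M$
and $p$ is injective on $M$. For such $p$, let $\mu_t$ be the image of the
standard product measure $\lambda$ on $\cantor$ under $x\mapsto p(t,x)$, and
let
\[
K_p=\{\mu_t:t\in\cantor\},\qquad \varphi(t)=p(t,\sigma(t)).
\]
The map $t\mapsto\mu_t$ is continuous and takes values in $P(\QQ)$, and
$\supp_X(\mu_t)=p(\{t\}\times\cantor)$. Thus, in the notation of Section
\ref{null} with $E=\QQ$,
\begin{equation}\label{graph}
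N\text{ is the graph of the injective Baire class 1 function }\varphi.
\end{equation}
It follows that $t\mapsto\mu_t$ is a homeomorphism onto $K_p$, and that the
supports $\supp(\mu_t)$ are locally compact. The compactum of Pol and
Zakrzewski is $K_p$ for the admissible map provided by \cite[Lemma 4.2]{PZ}.
(As explained there, this way of moving the Davies example to $\QQ$ is due to
Saint Raymond.) We shall choose a different map.

We use the following model of the rationals. For a countably infinite set
$\Omega$, let $X_\Omega=\Omega^{<\NN}\cup\Omega^{\NN}$, with the topology
generated by the cones $[s]=\{s'\in X_\Omega:s\preceq s'\}$,
$s\in\Omega^{<\NN}$, and their complements. This is a compactum, the subspace
$\Omega^\NN$ carries the product topology, and $b|n\to b$ for
$b\in\Omega^\NN$. The countable subspace $\Omega^{<\NN}$ has no isolated
points, so we can identify it with $\QQ$.

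\begin{lemma}\label{discrete}
There is an admissible map $p$ such that, for each $t$, the set $\supp(\mu_t)$
is the range of a sequence converging to $\varphi(t)$.
\end{lemma}

\begin{proof}
Let
\[
H_n=\{(t,x): x|n=\sigma_k(t)|n\text{ for some }k\ge n\},
\]
and for $(t,x)\in H_n$ let $k_n(t,x)$ be the least such $k$. The sets $H_n$
decrease, their intersection is $M$, and each set $k_n^{-1}(k)$ is clopen in
$\cantor\times\cantor$. With $\Omega=2^{<\NN}$, define
$p:\cantor\times\cantor\to X_\Omega$ by
\[
p(t,x)=\bigl(t|k_0(t,x),\ t|k_1(t,x),\ldots\bigr),
\]
where the $n$-th term is present if and only if $(t,x)\in H_n$.

Preimages of cones are clopen, so $p$ is continuous. The sequence $p(t,x)$ is
infinite exactly when $(t,x)\in M$, and then it determines $t$, because
$k_n(t,x)\ge n$. Hence $p$ is admissible.

If $(t,x)\notin H_n$, then $p(t,\cdot)$ is constant on $\cyl{x|n}$. Thus
$p(t,\cdot)$ is locally constant on $\cantor\setminus\{\sigma(t)\}$, and it
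takes only finitely many values outside each neighbourhood of $\varphi(t)$.
\end{proof}

\subsection{Prescribing the diagonal sections}

To bound the complexity from below, we need to control the sections $h(t)_t$.
For a nonempty clopen set $F\sub\cantor$, an {\sl $F$-pair} is a pair $(W,C)$
such that $W\sub\cantor$ is clopen, $C\in h(W)$ and $C|W=W\times F$.

\begin{lemma}\label{pairs}\hfill\null
\begin{enumerate}
\item[(A)] For each nonempty open $V\sub\cantor$, there are $F$ and an
$F$-pair $(W,C)$ with $W\sub V$.
\item[(B)] If $(W,C)$ is an $F$-pair and $F'\sub F$ is nonempty and clopen,
then there are $F'$-pairs $(W',C')$ with $W'\sub W$, $C'\sub C$ and $\diam W'$
arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Clopen sets are dense in $\CC$, so $C=h(t)$ is clopen for some $t\in V$.
Take $F=C_t$ and a small clopen neighbourhood $W$ of $t$.

(B) If $F'=F$, shrink $W$ around $h^{-1}(C)$. Otherwise, let
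$D=W\times(F\setminus F')$ and note that $C\setminus D\in\CC$. As $h(W)$ is a
neighbourhood of $C$ in $\CC$, there is a nonempty finite set $R\sub D$ such
that all compact sets between $(C\setminus D)\cup R$ and $C$ belong to $h(W)$.
Let $Z=\pi(R)$. There are infinitely many sets of the form
\[
C'=(C\setminus D)\cup R\cup\{d\},\qquad d\in D|Z,
\]
so we can choose one outside the finite collection $h(Z)$. Then
$h^{-1}(C')\in W\setminus Z$, and $(W',C')$ is an $F'$-pair for every clopen
neighbourhood $W'\sub W\setminus Z$ of this point.
\end{proof}

Let $\mathrm{Fin}$ be the set of eventually zero sequences in $\cantor$.

\begin{lemma}\label{family}
Let $p$ be admissible and let $V\sub\cantor$ be nonempty and open. There is a
continuous map $z\mapsto T_z$ from $\cantor$ to $\KK(V)$ such that $T_z$ is
finite for $z\in\mathrm{Fin}$, and $\mu[T_z]$ is not uniformly tight for
$z\notin\mathrm{Fin}$.
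\end{lemma}

\begin{proof}
Fix an $F$-pair $(W,C)$ with $W\sub V$. Let $\Theta$ consist of the sequences
$\theta=(F_0,F_1,\ldots)$ of nonempty sets such that $F_0=F$ and $F_{n+1}$ is
obtained from $F_n$ by subtracting some, possibly none, of the cylinders
$\cyl{u}$ with $u\in2^n$. This is the compact space of branches of a finitely
branching tree.

Starting from $(W,C)$ and using Lemma \ref{pairs}(B), assign to each node
$s=(F_0,\ldots,F_n)$ an $F_n$-pair $(W_s,C_s)$, so that both coordinates
decrease along the branches and $\diam W_s\le 2^{-n}$ for $n\geq 1$. Let
$e(\theta)$ be the unique point of $\bigcap_{s\preceq\theta}W_s$. The map
$e:\Theta\to V$ is continuous. Along $\theta$, the points $h^{-1}(C_s)\in W_s$
converge to $e(\theta)$, and therefore
$h(e(\theta))=\bigcap_{s\preceq\theta}C_s$. The section of this set at
$e(\theta)$ is $\bigcap_nF_n$, so that, cf. \eqref{selector},
\begin{equation}\label{inside}
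\sigma(e(\theta))\in\bigcap_nF_n.
\end{equation}

Let $\Theta_z=\{\theta\in\Theta:F_{n+1}=F_n\text{ whenever }z(n)=0\}$ and
$T_z=e(\Theta_z)$. The set of initial segments $(F_0,\ldots,F_n)$ of elements
of $\Theta_z$ depends only on $z|n$, so $z\mapsto T_z$ is continuous. If
$z\in\mathrm{Fin}$, then $T_z$ is finite.

Let $z\notin\mathrm{Fin}$, and suppose that a compact set $D\sub\QQ$ satisfies
$\mu_t(X\setminus D)<\lambda(F)$ for $t\in T_z$. For the open set
$U=p^{-1}(X\setminus D)$ we have
\begin{equation}\label{small}
M\sub U\quad\text{and}\quad\lambda(U_t)<\lambda(F)\text{ for }t\in T_z.
\end{equation}
We define $\theta\in\Theta_z$ inductively. Given $s=(F_0,\ldots,F_n)$, let
$F_{n+1}=F_n$ if $z(n)=0$, and otherwise let
\[
F_{n+1}=F_n\setminus\bigcup\{\cyl u:u\in2^n,\ W_s\times\cyl u\sub U\}.
\]
The point $t'=e(F_0,\ldots,F_n,F_n,F_n,\ldots)$ lies in $T_z\cap W_s$, so all
cylinders subtracted so far are contained in $U_{t'}$. By \eqref{small},
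$F_{n+1}\neq\emptyset$.

Finally, let $t=e(\theta)$. Since $(t,\sigma(t))\in U$, the cylinder
$\cyl{\sigma(t)|n}$ is subtracted at each sufficiently large step $n$ with
$z(n)=1$. This contradicts \eqref{inside}.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

For the map from Lemma \ref{discrete}, the supports of the measures in $K_p$
are sequences converging to pairwise distinct points outside $\QQ$, which
gives (i). We shall verify (ii)--(iv) for $K=K_p$, where $p$ is any admissible
map.

Assertion (ii) follows from Lemma \ref{family} and \eqref{sigma}. The supports
being locally compact, (iii) follows from Theorem \ref{covers}.

Let us check that $I_{ut}(K)$ is coanalytic. By \eqref{graph} and Lemmas
\ref{ideal} and \ref{game}, for a compact $T\sub\cantor$ the set $\mu[T]$
fails to be uniformly tight if and only if player I has a winning strategy in
$\Gamma(N|T,\eps)$ for some rational $\eps>0$.

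Fix $\eps$. The strategies $\tau$ of I are $\{0,1\}$-valued functions on a
countable set, so they form a compactum. Consider the set of quadruples
$(T,\tau,t,y)$ such that $(t,y)$ is a run consistent with $\tau$ and
\[
t\notin T\quad\text{or}\quad\varphi(t)\in V_{y(n)}\text{ for some }n.
\]
Since $\varphi$ is of Baire class 1, this set is $\sigma$-compact, and so is
its projection to the first two coordinates. The complement of the projection
consists of the pairs $(T,\tau)$ such that $\tau$ is winning in
$\Gamma(N|T,\eps)$. These pairs thus form a $G_\delta$-set, and it follows
that $\KK(K)\setminus I_{ut}(K)$ is analytic.

Finally, with $T_z$ as in Lemma \ref{family}, consider the continuous map
$Z\mapsto\mu[\bigcup_{z\in Z}T_z]$ from $\KK(\cantor)$ to $\KK(K)$. If
$Z\sub\mathrm{Fin}$, its value is countable, hence uniformly tight by
\eqref{sigma}. Otherwise its value is not uniformly tight. By Hurewicz's
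theorem \cite[27.4]{K}, the set $\KK(\mathrm{Fin})$ is complete coanalytic,
and we get (iv). \qed

\section{Coding coanalytic sets by compacta in $P(\QQ)$}\label{sec:coding}

In this section $X=X_\NN$ and $\QQ=\NN^{<\NN}$, cf. Section \ref{admissible}.
Parameters will range over the zero-dimensional compactum
$Y=(\NN\cup\{\infty\})^\NN$, which contains $\baire$ and $\cantor$.

\subsection{The construction}

\begin{proposition}\label{coding}
Let $R\sub Y\times Y$ be coanalytic. There is a compact subset of
$Y\times P(\QQ)$ with nonempty sections $K_x$, $x\in Y$, such that the sets
$K_C=\bigcup_{x\in C}K_x$ have the following properties.
\begin{enumerate}
\item[(A)] $K_{Y\setminus\baire}$ is $\sigma$-uniformly tight.
\item[(B)] If $C\sub Y$ is compact and $C\times\{y\}\sub R$ for some $y$, then
$K_C$ is uniformly tight.
\item[(C)] If $C\sub Y$ is compact and $K_C$ is uniformly tight, then there is
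a Borel map $x\mapsto\nu_x$ from $C$ to $P(Y)$ such that $\nu_x(R_x)>0$ for
all $x\in C\cap\baire$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let us write
\[
(Y\times Y)\setminus R=\bigcup_{c\in\baire}\bigcap_nO_{c|n},
\]
where the sets $O_u$, $u\in\NN^{<\NN}$, are clopen and decrease as $u$ is
extended. (Start from a decreasing Souslin scheme of closed sets, and replace
the set indexed by $u$ with its $2^{-\lh(u)}$-neighbourhood in an
ultrametric.) For $v\in\NN^n$, let $O^*_v$ be the union of the finitely many
$O_u$ with $u\in\NN^n$, $u\le v$. For $c\in\baire$, let
$O^*_c=\bigcap_nO^*_{c|n}$. By K\"onig's lemma,
\begin{equation}\label{konig}
O^*_c=\bigcup_{c'\le c}\bigcap_nO_{c'|n}\sub(Y\times Y)\setminus R.
\end{equation}
Moreover, for $x\in Y$ and $\nu\in P(Y)$,
\begin{equation}\label{capacit}
\text{if }\nu(R_x)=0,\text{ then }\sup_{c\in\baire}\nu((O^*_c)_x)=1.
\end{equation}
Indeed, the Jankov--von Neumann theorem \cite[18.1]{K} gives a
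$\nu$-measurable map $y\mapsto c_y$ on $Y\setminus R_x$ with
$(x,y)\in\bigcap_nO_{c_y|n}$, and the distribution of this map is a tight
measure on $\baire$.

For a finite or infinite sequence $s\in X$, let
$s^{(k)}=(s(k),s(k+1),\ldots)$. For $x,y,z\in Y$, we define
\begin{align*}
g_0(z,s)&=\#\{k<\lh(s): s(k)\le z(k)<\lh(s)\},\\
g_1(x,y,s)&=\#\{k<\lh(s):(x,y)\notin O^*_{s^{(k)}}\},\\
g(x,y,z,s)&=g_0(z,s)+g_1(x,y,s),
\end{align*}
where $\lh(s)=\infty$ for infinite $s$. These functions vanish at
$s=\emptyset$ and do not decrease when $s$ is extended. Their value at an
infinite sequence is the supremum of their values at its finite initial
segments. For a fixed finite $s$, they are continuous in $(x,y,z)$. Hence they
are lower semicontinuous on $Y^3\times X$.

Let $X_x=\{s\in X:s(n)\ge x(n)\text{ for all }n<\lh(s)\}$. For finite $s$, the
set $\{x:s\in X_x\}$ is clopen, and therefore $\{(x,s):s\in X_x\}$ is closed
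in $Y\times X$. We let $K_x$ be the set of all $\mu\in P(X)$ such that
\begin{equation}\label{Kx}
\mu(X_x)=1\quad\text{and}\quad
\int g(x,y,z,s)\,d\mu(s)\le1\ \text{ for all }y,z\in Y.
\end{equation}
These conditions define a closed set of pairs $(x,\mu)$ in $Y\times P(X)$, and
$\delta_\emptyset\in K_x$. For $z\in\baire$, we have $g_0(z,b)=\infty$ on the
set $\{b\in\baire:b\le z\}$. Thus each $\mu\in K_x$ vanishes on compact
subsets of $X\setminus\QQ$, which shows that $K_x\sub P(\QQ)$.

\smallskip

(A) If $x(n)=\infty$, then all measures in $K_x$ are concentrated on the
compact set $\{s:\lh(s)\le n\}\sub\QQ$.

\smallskip

(B) Given $\eps>0$, the set
\[
D=\{s\in X:g_1(x,y,s)\le1/\eps\text{ for some }x\in C\}
\]
is compact. By \eqref{konig}, $g_1(x,y,b)=\infty$ whenever $x\in C$ and $b$ is
infinite, so $D\sub\QQ$. By \eqref{Kx}, $\mu(X\setminus D)\le\eps$ for
$\mu\in K_C$.

\smallskip

(C) For $n\ge1$, choose a compact set $D_n\sub\QQ$ with
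$\mu(X\setminus D_n)<4^{-n}$ for $\mu\in K_C$. Let $\Phi_n$ be the set of
pairs $(x,\nu)\in C\times P(Y\times Y)$ such that
\begin{equation}\label{dual}
\int g(x,y,z,s)\,d\nu(y,z)\ge4^n
\end{equation}
for all $s\in(\QQ\cap X_x)\setminus D_n$. For each $s\in\QQ\setminus D_n$, the
condition ``$s\notin X_x$ or \eqref{dual} holds'' is closed, so $\Phi_n$ is
compact.

\begin{claim}
For each $x\in C$, the section $(\Phi_n)_x$ is nonempty.
\end{claim}

By compactness, it is enough to satisfy \eqref{dual} for all $s$ in a given
nonempty finite set $S\sub(\QQ\cap X_x)\setminus D_n$. The vectors
$(\int g(x,y,z,s)\,d\nu)_{s\in S}$, with $\nu\in P(Y\times Y)$, form a compact
convex set in $\RR^S$. Suppose that it misses $[4^n,\infty)^S$. A functional
strictly separating these two sets can be taken with nonnegative coefficients.
Normalizing it, we get a probability measure $\rho$ on $S$ such that
$\int g(x,y,z,s)\,d\rho(s)<4^n$ for all $y,z$. But then
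\[
\mu=4^{-n}\rho+(1-4^{-n})\delta_\emptyset
\]
belongs to $K_x$ and $\mu(X\setminus D_n)\ge4^{-n}$. This contradiction proves
the claim.

\smallskip

Let $x\mapsto\nu^n_x$ be a Borel selector for $\Phi_n$, let
$\bar\nu_x=\sum_{n\ge1}2^{-n}\nu^n_x$, and let $\nu_x$ be the marginal of
$\bar\nu_x$ on the coordinate $y$. Fix $x\in C\cap\baire$. If $b\in\baire$ and
$b\ge x$, then for each $n$ all sufficiently long finite initial segments of
$b$ are in $X_x\setminus D_n$. Hence, by \eqref{dual},
\begin{equation}\label{infinite}
\int g(x,y,z,b)\,d\bar\nu_x(y,z)=\infty
\quad\text{for all }b\in\baire\text{ with }b\ge x.
\end{equation}

Suppose that $\nu_x(R_x)=0$. By \eqref{capacit}, there are $c_k\in\baire$ with
$\nu_x((O^*_{c_k})_x)\ge1-2^{-k}$. Choose $b\ge x$ in $\baire$ such that for
all $k$,
\[
b^{(k)}\ge c_k\quad\text{and}\quad
\bar\nu_x(\{(y,z):b(k)\le z(k)<\infty\})\le2^{-k}.
\]
This is possible, as only finitely many lower bounds are imposed on each term
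of $b$. Now the integrals of $g_0(z,b)$ and of $g_1(x,y,b)$ with respect to
$\bar\nu_x$ are both at most $\sum_k2^{-k}$, contrary to \eqref{infinite}.
\end{proof}

\subsection{A proof of Theorem \ref{sigma12}}

A compact set $L\sub P(\QQ)$ is uniformly tight if and only if there is a
sequence $(C_n)$ in $\KK(X)$ such that $C_n\sub\QQ$ and
$\mu(C_n)\ge1-2^{-n}$ for all $n$ and all $\mu\in L$. The first requirement is
coanalytic and the second is closed, so $I_{ut}(K)$ is always a
$\mathbf\Sigma^1_2$-set.

Let $S\sub\cantor$ be $\mathbf\Sigma^1_2$-complete, and let $S=\pi(R)$ with
$R\sub\cantor\times Y$ coanalytic. Apply Proposition \ref{coding} and put
$K=K_{\cantor}$. By (B) and (C) with $C=\{x\}$, a point $x\in\cantor$ belongs
to $S$ if and only if $K_x$ is uniformly tight.

It remains to make this reduction continuous. Fix a metric on $K$. For
$u\in2^n$, choose a finite $2^{-n}$-net $F_u$ in the compactum $K_{\cyl u}$,
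and let
\[
L_x=K_x\cup\bigcup_nF_{x|n}.
\]
The compacta $K_{\cyl{x|n}}$ decrease to $K_x$, so $L_x$ is compact. Its
Hausdorff distance from $\bigcup_{i\le n}F_{x|i}$ is at most $2^{-n}$, and
hence $x\mapsto L_x$ is continuous. Since $L_x\setminus K_x$ is countable,
\eqref{sigma} shows that $L_x\in I_{ut}(K)$ if and only if $x\in S$. \qed

\section{Calibration in $P(\QQ)$: a proof of Theorem \ref{independence}}
\label{sec:cal}

\subsection{A non-calibrated $\sigma$-ideal}

Assume that (b) fails, so that $\baire\cap\LL[a]$ is $\le^*$-unbounded for
some $a$. By results of Guaspari, Kechris and Sacks on the largest thin
$\Pi^1_1$-set, cf. \cite{K75}, relativized to $a$, there is a coanalytic set
$C_1(a)\sub\baire$ containing no Cantor set, such that each element of
$\baire\cap\LL[a]$ is recursive in some element of $C_1(a)$. Let $D$ consist
of the sequences $(2^{f(n)}3^{c(n)})_{n}$, where $c\in C_1(a)$ and
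$f\in\baire$ is recursive in $c$. Recovering $c$ from such a sequence is a
continuous countable-to-one map, and therefore
\begin{equation}\label{thin}
D\text{ is coanalytic, $\le^*$-unbounded, and contains no Cantor set.}
\end{equation}
In particular, all analytic subsets of $D$ are countable.

We apply Proposition \ref{coding} to
\[
R=\{(x,y)\in\baire\times D: y\not\le^*x\}.
\]
Let $K=K_Y$, and let $A=K_{Y\setminus\baire}$, which is $\sigma$-uniformly
tight by (A).

If $L\sub K\setminus A$ is compact, then $C=\{x:K_x\cap L\neq\emptyset\}$ is a
compact subset of $\baire$, and $L\sub K_C$. Let $x_0\in\baire$ bound $C$
pointwise, and pick $y\in D$ with $y\not\le^*x_0$. Then
$C\times\{y\}\sub R$, so $L$ is uniformly tight by (B). Thus $K$ fails $(*)$,
and it remains to show that $K$ is not uniformly tight.

Otherwise, (C) provides a Borel map $x\mapsto\nu_x$ with $\nu_x(R_x)>0$ for
all $x\in\baire$. Compact subsets of $R_x\sub D$ are countable, so $\nu_x$ has
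an atom in $R_x$. By the Lusin--Novikov theorem \cite[18.10]{K}, there are
Borel maps $f_n:\baire\to Y$ such that each atom of $\nu_x$ is of the form
$f_n(x)$. Hence the coanalytic sets
\[
B_n=\{x\in\baire:(x,f_n(x))\in R\}
\]
cover $\baire$.

Let us identify strictly increasing sequences with infinite subsets of $\NN$.
By the theorems of Silver and Ellentuck, coanalytic sets are completely
Ramsey, and the Ramsey null sets form a $\sigma$-ideal, cf.
\cite[19.D and 29.B]{K}. Consequently, some $B_n$ contains a basic Ellentuck
neighbourhood $H$. This is a Borel set, cofinal in $(\baire,\le^*)$. The
analytic set $f_n(H)\sub D$ is countable, so some $x\in H$ eventually
dominates all its elements. In particular $f_n(x)\le^*x$, which contradicts
$x\in B_n$.

We have proved that (a) implies (b).

\subsection{A selection lemma}

The following lemma is a variant of the results of Debs and Saint Raymond
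\cite{DSR2} on cofinal coanalytic sets, and of Brendle and L\"owe \cite{BL} on
Laver measurability. We include a proof, which adapts the derivative argument
used in that setting.

\begin{lemma}\label{selection}
Assume {\rm (b)}. If $B\sub\baire\times\cantor$ is coanalytic and
$\pi(B)=\baire$, then there is a continuous map $x\mapsto(d_x,y_x)$ from
$\baire$ to $B$ such that $x\le^*d_x$ for all $x$.
\end{lemma}

\begin{proof}
Let $\Xi=\{0,1\}\times\omega_1$. By Shoenfield's tree representation, cf.
\cite[Chapter 25]{J}, there are $a\in\cantor$ and a tree $T\in\LL[a]$ on
$\NN\times\Xi$ with the following property: $(d,y)\in B$ if and only if $T$
has a branch $(d,w)$ such that $y$ is the sequence of first coordinates of
$w$. Let
\[
W_0=\{(s,u)\in\NN^{<\NN}\times\Xi^{<\NN}:
\lh(u)\le\lh(s),\ (s|\lh(u),u)\in T\}.
\]

For $W\sub W_0$ and $(s,u)\in W$, consider the following open game
$\Delta(W,s,u)$. For $n=\lh(s),\lh(s)+1,\ldots$, player I chooses
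$x(n)\in\NN$, and player II appends a term $d(n)\ge x(n)$ to the sequence
built so far, starting from $s$. Player II wins on reaching a proper extension
$s'$ of $s$ such that $(s',u^\frown\xi)\in W$ for some $\xi\in\Xi$.

Working in $\LL[a]$, let $W_{\alpha+1}$ consist of the pairs
$(s,u)\in W_\alpha$ for which II has a winning strategy in
$\Delta(W_\alpha,s,u)$, and take intersections at limit stages. Let $W_\infty$
be the set at which this sequence stabilizes. The games are open, so they are
determined in $\LL[a]$. Strategies winning there remain winning in the
universe: for I this concerns only finite positions, and for II it follows
from the absoluteness of well-foundedness.

\begin{claim}
$W_\infty\neq\emptyset$.
\end{claim}

Suppose otherwise. For $(s,u)\in W_0$, let $\rho(s,u)$ be the ordinal $\alpha$
with $(s,u)\in W_\alpha\setminus W_{\alpha+1}$. Choose in $\LL[a]$ a family of
winning strategies $\tau_{s,u}$ of I in the games $\Delta(W_{\rho(s,u)},s,u)$.
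We regard $\tau_{s,u}$ as a function of the current sequence $s'\succeq s$,
equal to $0$ at the sequences that cannot occur. For $u\in\Xi^{<\NN}$ and
$m\in\NN$, let $\psi_u(m)$ be the maximum of $0$ and the finitely many numbers
$\tau_{s,u}(s')$, where $(s,u)\in W_0$, $s\preceq s'$, and $s'$ is strictly
increasing with all terms at most $m$. Then $\psi_u\in\baire\cap\LL[a]$.

By (b), there is $f\in\baire$ such that $\psi_u\le^*f$ for all $u$, and
$f(m)>m$ for all $m$. Let $d(0)=0$ and $d(n+1)=f(d(n))$. Since
$d\in\pi(B)$, the tree $T$ has a branch $(d,w)$. Choose
$0<n_0<n_1<\ldots$ such that $d(n)\ge\psi_{w|k}(d(n-1))$ for $n\ge n_k$. Then
$(d|n_k,w|k)\in W_0$ and
\[
d(n)\ge\tau_{d|n_k,\,w|k}(d|n)\quad\text{for all }n\ge n_k.
\]
Thus $d$ results from a legal play of II against $\tau_{d|n_k,\,w|k}$, and II
loses this play. It follows that
\[
\rho(d|n_{k+1},w|(k+1))<\rho(d|n_k,w|k)
\]
for all $k$, which is impossible. The claim is proved.

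\smallskip

For each $(s,u)\in W_\infty$, fix a winning strategy of II in
$\Delta(W_\infty,s,u)$, and fix $(s_0,u_0)\in W_\infty$. Given $x\in\baire$
and $(s_k,u_k)\in W_\infty$, let I play the terms $x(n)$, $n\ge\lh(s_k)$,
against the strategy attached to $(s_k,u_k)$. Let $s_{k+1}$ be the sequence at
which II wins, and let $u_{k+1}=u_k{}^\frown\xi$, with the lexicographically
least $\xi$ such that $(s_{k+1},u_{k+1})\in W_\infty$.

Each pair $(s_k,u_k)$ is determined by a finite initial segment of $x$. Hence
$d_x=\bigcup_ks_k$ and $w_x=\bigcup_ku_k$ depend continuously on $x$. The pair
$(d_x,w_x)$ is a branch of $T$, and $d_x(n)\ge x(n)$ for $n\ge\lh(s_0)$. We
let $y_x$ be the sequence of first coordinates of $w_x$.
\end{proof}

\subsection{Calibration from dominating reals}

Assume (b), and let $E$ be a Borel set in a compactum $X$. Let $L\sub P(E)$ be
a nonempty compact set, and let $A_0,A_1,\ldots$ be closed uniformly tight
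sets such that all compact subsets of $L\setminus\bigcup_kA_k$ are uniformly
tight. We have to show that $L$ is uniformly tight.

Let $t\mapsto\mu_t$ map $\cantor$ continuously onto $L$, and let
\[
Z_k=\{t:\mu_t\in A_k\},\qquad G=\cantor\setminus\bigcup_kZ_k.
\]
By Lemma \ref{ideal}, it is enough to prove that $G\in\J$, cf. \eqref{J}.

For $t\in G$, let $m_t(k)$ be the least $m$ with
$\cyl{t|m}\cap Z_k=\emptyset$. The map $t\mapsto m_t$ from $G$ to $\baire$ is
continuous, and for $d\in\baire$ the set
\[
\{t\in G:m_t\le d\}
=\bigcap_k\{t\in\cantor:\cyl{t|d(k)}\cap Z_k=\emptyset\}
\]
is compact. Therefore $G_d=\{t\in G:m_t\le^*d\}$ is a $\sigma$-compact subset
of $G$, and $G_d\in\J$ by Lemma \ref{ideal}(B).

Fix $\eps>0$ and a base $O_0,O_1,\ldots$ of $\cantor\times X$. For
$y\in\cantor$, let $U(y)=\bigcup\{O_i:y(i)=1\}$, and let
\[
B=\{(d,y):\|U(y)\|\le\eps/2\text{ and }G_d\times(X\setminus E)\sub U(y)\}.
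\]
The first condition is closed and the second is coanalytic. Since $G_d\in\J$
for all $d$, we have $\pi(B)=\baire$. Composing the map from Lemma
\ref{selection} with $t\mapsto m_t$, we get a continuous map
$t\mapsto(d^t,y^t)$ from $G$ to $B$ such that $t\in G_{d^t}$.

The set $\{(t,x)\in G\times X:(t,x)\in U(y^t)\}$ is relatively open in
$G\times X$, so it equals $U|G$ for some open $U\sub\cantor\times X$. For
$t\in G$ we have $X\setminus E\sub U_t$ and $\mu_t(U_t)<\eps$. By Lemma
\ref{truncation}, $G\times(X\setminus E)$ is contained in an open set $U'$
with $\|U'\|\le\eps$. Thus $G\in\J$, and the proof of Theorem
\ref{independence} is complete. \qed

\section{Borel mappings}\label{sec:borel}

For their compactum $K$, Pol and Zakrzewski \cite[Section 5]{PZ} obtained the
case $B=K$ of the next result. They also pointed out that calibration would
give it for all Borel sets $B$.

\begin{proposition}\label{one-one}
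Let $K\sub P(\QQ)$ be a compact set of measures with scattered supports, and
let $B\sub K$ be a Borel set which is not $\sigma$-uniformly tight. Then each
Borel map $f:B\to[0,1]$ is constant or injective on some Borel subset of $B$
which is not $\sigma$-uniformly tight. Under condition {\rm (b)} of Theorem
\ref{independence}, the assumption on the supports can be omitted.
\end{proposition}

\begin{proof}
We use the following result, cf. \cite[Theorem 1.1(i) and Section 7]{PZ0}. Let
$I$ be a calibrated $\sigma$-ideal of Borel sets in a compactum without
isolated points, generated by compact sets and containing the singletons. If a
Borel map from a Borel set $B\notin I$ to $\baire$ has all fibers in $I$, then
it is injective on a Borel subset of $B$ not in $I$.

Discarding a countable set, we may assume that $K$ is perfect. Let $I$ consist
of the Borel $\sigma$-uniformly tight subsets of $K$. This $\sigma$-ideal is
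generated by compact sets, and by \eqref{sigma} its compact members form
$I_{ut}(K)$. It is calibrated by Theorem \ref{covers} or Theorem
\ref{independence}, respectively. If some fiber of $f$ is not in $I$, we are
done. Otherwise we apply the quoted result to $f$ followed by a Borel
injection of $[0,1]$ into $\baire$.
\end{proof}

\section{Comments}\label{sec:comments}

\subsection{The size of the supports}

Discrete sets have the least Cantor--Bendixson index among nonempty sets, so
Theorem \ref{main}(i) gives the minimal bound asked for in
\cite[Section 6.2]{PZ}. One cannot go further and make the supports finite. By
a theorem of Balkema, cf. \cite{T}, compact sets of compactly supported
measures are uniformly tight. For Borel $E$, this is the case $N=\emptyset$ of
Lemma \ref{ideal}.

Our proof that $I_{ut}(K_p)$ is coanalytic relies on $\varphi$ being of Baire
class 1. We do not know whether $I_{ut}(K)$ is coanalytic for every compact
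set $K\sub P(\QQ)$ of measures with discrete supports.

\subsection{Borel covers and determinacy}

In Section \ref{proof_covers}, the assumption on the supports served only to
make the game determined. The set of runs won by I is analytic in any case, so
under analytic determinacy Theorem \ref{covers} holds for arbitrary supports.
By Theorem \ref{independence}, this unrestricted statement implies (b). We do
not know whether it follows from (b).

\subsection{The Preiss theorem}

For $R=\emptyset$, Proposition \ref{coding}(C) shows that $K_x$ is not
uniformly tight for $x\in\baire$. Thus the construction in Section
\ref{sec:coding} contains a proof of the Preiss theorem that does not involve
the Mazurkiewicz set. We make no claim of novelty for this special case, cf.
\cite{P}; what Theorems \ref{independence} and \ref{sigma12} require is the
dependence on $R$, which enters through the function $g_1$.

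\begin{thebibliography}{99}

\bibitem{BL} J. Brendle, B. L\"owe, {\sl Solovay-type characterizations for
forcing-algebras}, J. Symbolic Logic 64 (1999), 1307--1323.

\bibitem{D} R. O. Davies, {\sl A non-Prokhorov space}, Bull. London Math. Soc.
3 (1971), 341--342.

\bibitem{DSR1} G. Debs, J. Saint Raymond, {\sl Compact covering and game
determinacy}, Topology Appl. 68 (1996), 153--185.

\bibitem{DSR2} G. Debs, J. Saint Raymond, {\sl Cofinal $\mathbf\Sigma^1_1$ and
$\mathbf\Pi^1_1$ subsets of $\omega^\omega$}, Fund. Math. 159 (1999),
161--193.

\bibitem{GV} V. Gutev, V. Valov, {\sl Sections, selections and Prohorov's
theorem}, J. Math. Anal. Appl. 360 (2009), 377--379.

\bibitem{J} T. Jech, {\sl Set Theory}, third edition, Springer, 2003.

\bibitem{K75} A. S. Kechris, {\sl The theory of countable analytical sets},
Trans. Amer. Math. Soc. 202 (1975), 259--297.

\bibitem{K} A. S. Kechris, {\sl Classical Descriptive Set Theory}, Springer,
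1995.

\bibitem{KLW} A. S. Kechris, A. Louveau, W. H. Woodin, {\sl The structure of
$\sigma$-ideals of compact sets}, Trans. Amer. Math. Soc. 301 (1987),
263--288.

\bibitem{M} S. Mazurkiewicz, {\sl Sur les probl\`emes $\kappa$ et $\lambda$ de
Urysohn}, Fund. Math. 10 (1927), 311--319.

\bibitem{PZ0} R. Pol, P. Zakrzewski, {\sl On Borel maps, calibrated
$\sigma$-ideals and homogeneity}, Trans. Amer. Math. Soc. 370 (2018);
arXiv:1706.04773.

\bibitem{PZ} R. Pol, P. Zakrzewski, {\sl On Mazurkiewicz's sets, thin
$\sigma$-ideals of compact sets and the space of probability measures on the
rationals}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 115 (2021),
no.~2; arXiv:1912.04214. Statements and questions are quoted from the arXiv
version.

\bibitem{P} D. Preiss, {\sl Metric spaces in which Prohorov's theorem is not
valid}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 27 (1973), 109--116.

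\bibitem{SZ} M. Sabok, J. Zapletal, {\sl Forcing properties of ideals of
closed sets}, J. Symbolic Logic 76 (2011), 1075--1095.

\bibitem{T} F. Tops\o e, {\sl Compactness and tightness in a space of measures
with the topology of weak convergence}, Math. Scand. 34 (1974), 187--210.

\end{thebibliography}

\end{document}
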